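# Random Lattices in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that generates Poissonian and vectorizable Delaunay random lattices with $N$ points in average time $O(N/\log N)$. It works in any fixed dimension and produces exactly the right distribution. The lattice is delivered in a packed form in which any neighbour of any site is found in constant time. The memory and the number of random bits both equal the entropy of the lattice up to a factor $1+o(1)$. We prove matching lower bounds for all three costs.

## 1. Introduction

Random lattices discretize space without singling out directions. They are used in field theory [1], in statistical physics [2] and as models of computational meshes [3]. Simulations call for large samples, so both the time to generate a lattice and the memory it occupies matter.

Two Delaunay lattices are in common use. In the Poissonian random lattice (PRL) the $N$ points are independent and uniform. In the vectorizable random lattice (VRL) of Moukarzel and Herrmann [2], each box of a regular grid receives one uniform point. Lauritsen, Puhl and Tillemans [4] implemented planar generators for both. They measured an average computation time $T(N)$ proportional to $N$, with a slowdown once memory was nearly exhausted.

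Linear average time was proved for uniform points by Bentley, Weide and Yao [5] in the plane, by Dwyer [6] in a ball of any dimension, and by Har-Peled and Harb [7] in a cube. Buchin and Mulzer [8] treat more general inputs, and Funke et al. [3] generate periodic lattices on parallel machines. To our knowledge, every previous generator does at least a constant amount of work per point.

Here we show that generation is cheaper than this. On a machine with words of $\Theta(\log N)$ bits, the optimal time for both lattices is
$$T(N)=\Theta(N/\log N).$$
Our generator uses $H_N+o(N)$ random bits and stores $H_N+o(N)$ bits, where $H_N=\Theta(N)$ is the entropy of the unlabelled lattice. The lattice is completely determined when the algorithm stops, and a query is a table lookup that draws no random bits. Some packing of the output is unavoidable, since writing one pointer per site already takes linear time.

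Several ingredients are known. Tabulating small subproblems goes back to Arlazarov et al. [9]. Castelli Aleardi, Devillers and Schaeffer [10] use tables of small pieces to store a *given* planar triangulation succinctly, and our directory follows Jacobson [11]. Sampling near the entropy and revealing real numbers digit by digit are treated by Knuth and Yao [12]. Exact linear-time generators exist for Erdős–Rényi graphs [13] and, with nearly optimal use of random bits, for random trees [14]. The difficulty specific to Delaunay lattices is that adjacent pieces are dependent, and that no fixed precision in the coordinates determines them. We separate the pieces by thin walls and draw the combinatorial structure of each piece directly, without drawing the points inside it.

Section 2 fixes the definitions and Sec. 3 describes and analyses the algorithms. Section 4 states the results and proves their optimality, and Sec. 5 concludes.

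## 2. Voronoi Tessellations and Periodic Delaunay Lattices

Fix $d\ge2$ and let $N$ be large. Constants may depend on $d$, and logarithms are binary. Put $L=\lceil N^{1/d}\rceil$ and divide the torus $\mathbb R^d/L\mathbb Z^d$ into *bins* $z+[0,1)^d$ with integer $z$. The PRL has $N$ independent uniform *sites*. The VRL has $N=L^d$ independent sites, one uniform in each bin. We write $Q(z,r)$ for the union of the bins $y$ with $\|y-z\|_\infty\le r$.

A *Delaunay simplex* of a locally finite set $X\subset\mathbb R^d$ consists of $d+1$ affinely independent points of $X$ whose open circumball contains no point of $X$. Let $P$ be the set of sites and $\tilde P$ its periodic extension. The *lattice* $D(P)$ is the family of projections to $P$ of the Delaunay simplices of $\tilde P$. Two sites are *neighbours* if they share a simplex. The neighbour graph is connected, because it joins any two sites whose Voronoi cells share a facet.

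If all empty balls have diameter less than $L/4$, then $D(P)$ is almost surely a triangulation of the torus. Our definition and algorithm also cover the rare remaining configurations. Let $G$ be the isomorphism class of $D(P)$, and let $H_N$ be the Shannon entropy of $G$ in the ensemble considered.

The machine is the usual word RAM. Arithmetic, shifts, Boolean operations and memory accesses on words of $\Theta(\log N)$ bits take unit time, as does drawing up to one word of fair random bits. Longer numbers are handled with polynomial overhead, on an unbounded auxiliary tape if necessary.

We need two geometric facts. Call an integer $r\ge1$ *sufficient* for the bin $z$ if every cube of $r^d$ bins in $Q(z,4dr)$ contains a point of $X$. For $X=\tilde P\neq\emptyset$, the value $r=L$ is always sufficient.

**Lemma 1.** *Let $r$ be sufficient for $z$, and let $p\in X$ lie in the bin $z$. Every empty ball with $p$ on its boundary has its closure in $Q(z,4dr)$. The Delaunay simplices at $p$ are the same for $X$ and for $X\cap Q(z,4dr)$.*

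*Proof.* Put $\rho=\sqrt d\,(r+1)$. Since $2\rho\le4dr$, a closed ball through $p$ of radius at most $\rho$ lies in $Q(z,4dr)$. An open ball through $p$ of radius at least $\rho$ contains one of radius exactly $\rho$ through $p$. The latter contains an axis-parallel cube of side $r+1$, hence a cube of $r^d$ bins, hence a point of $X\cap Q(z,4dr)$. So a ball through $p$ that is empty for either set has radius less than $\rho$, and is empty for both. ∎

**Lemma 2.** *If $p\in P'\subset P$ and $P'$ contains all neighbours of $p$ in $D(P)$, then $p$ has the same simplices in $D(P')$ as in $D(P)$.*

*Proof.* Let $V$ be the Voronoi cell of a copy of $p$ in $\tilde P$. For each vertex of $V$, consider the set of points of $\tilde P$ nearest to it. This set contains $p$ and affinely spans $\mathbb R^d$. The simplices at $p$ are the affinely independent $(d+1)$-subsets of these sets that contain $p$. Every point of these sets lies in such a simplex and therefore belongs to $\tilde P'$. Every facet of $V$ has a vertex, so this includes the points that define the facets. Hence neither $V$ nor these sets change. ∎

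## 3. Algorithms

We first treat one bin, using a bounded number of random bits on average. We then tabulate this procedure for blocks of $\Theta(\log N)$ bins. Finally we assemble the lattice in constant average time per block.

### 3.1. Single bins

Each bin $z$ has its own *tape* of fair bits. The first $\tau_z$ bits determine the number $n_z$ of its sites. The remaining bits are dealt in rotation to the $dn_z$ fractional coordinates of these sites, as their binary digits.

For the VRL, $n_z=1$ and $\tau_z=0$. For the PRL we begin with slightly too few sites and correct the number in Sec. 3.3. We take $n_z$ to be Poisson with mean
$$\lambda=(N-\lceil N^{2/3}\rceil)/L^d\in[1/2,1].$$
Regard the tape as a number $U\in[0,1]$, and let $n_z$ be the least $k$ with $U<F_k$, where $F_k$ is the Poisson distribution function. At stage $j$ we read the $j$th bit and compute $F_0,\dots,F_j$ to within $2^{-j}$. We stop if this certifies all $j+1$ comparisons with $U$ and shows that $U<F_j$. If we do not stop, then $U\ge F_j$ or $U$ is within $3\cdot2^{-j}$ of one of these values. Thus
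$$n_z\le\tau_z,\qquad \Pr(\tau_z>j)=O(j2^{-j}).\tag{1}$$
Since $\tau_z$ is a stopping time, the later bits are fresh. The *tape sites* therefore form a Poisson process of intensity $\lambda$.

#### 3.1.1. Bin algorithm

The Delaunay simplices of a finite set are determined by the signs of two kinds of determinants. These are the orientation determinants of $d+1$ points, with rows $(1,x)$, and the in-sphere determinants of $d+2$ points, with rows $(1,x,|x|^2)$. Given the bins, each is an integer polynomial $f$ of degree at most $d+2$ in at most $d(d+2)$ fractional coordinates.

A *sign test* first expands $f$ and returns zero if $f\equiv0$. This can happen only if two of the points are periodic copies of one site. Otherwise let $A$ be the largest absolute value of a coefficient. On the unit cube, $f$ is Lipschitz in the maximum norm with constant $C_0A$, where $C_0$ depends only on $d$. For $j=1,2,\dots$ the test evaluates $f$ with the coordinates truncated to $j$ digits. It stops when the absolute value exceeds $C_0A2^{-j}$, which certifies the sign.

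For the bin $z$ the steps are:

- Determine $n_z$. If it is zero, set $r_z=0$ and stop.
- Read the counts in $Q(z,4dr)$ for $r=1,2,\dots$ until a sufficient value $r_z$ is reached.
- Run all sign tests on the points in $Q(z,4dr_z)$, and report the Delaunay simplices with a vertex in $z$.

The report is correct by Lemma 1. Define the *cost* $Y_z$ as $4dr_z$ plus the total length of the tape prefixes read.

#### 3.1.2. Performance

**Lemma 3.** *For every $k$, the moment $\mathbb E\,Y_z^k$ is bounded independently of $N$.*

*Proof.* We use the inequality of Brudnyi and Ganzburg [15]. If $f$ has degree at most $q$ and $E\subset[0,1]^n$ has measure $|E|>0$, then
$$\sup_{[0,1]^n}|f|\le(4n/|E|)^q\sup_E|f|.$$
For our polynomials the left side is at least $cA$, by equivalence of norms. A sign test that does not stop at $j$ digits has $|f|\le2C_0A2^{-j}$ at the true coordinates. Therefore
$$\Pr(\text{a given test needs more than }j\text{ digits})\le C2^{-j/(d+2)}.\tag{2}$$

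For the VRL, $r_z=1$. For the PRL, $r_z\le L$, and a union bound gives
$$\Pr(r_z>r)\le(8dr+1)^de^{-r^d/2}\qquad(1\le r<L).$$
Put $S(r)=\sum_{y\in Q(z,4dr)}(1+\tau_y)$ and $S=S(r_z)$. By (1) and the inequalities of Cauchy–Schwarz and Minkowski,
$$\mathbb E\,S^k\le\sum_r\Pr(r_z=r)^{1/2}\big(\mathbb E\,S(r)^{2k}\big)^{1/2}\le C_k\sum_r\Pr(r_z=r)^{1/2}(r+1)^{dk}=O(1).$$
At most $S$ points are examined. Let $J$ be the largest number of digits used by a test. Given all counts and all $\tau_y$, inequality (2) bounds the probability of $J>j$ by $2CS^{d+2}2^{-j/(d+2)}$. So $J$ also has bounded moments. Finally, $Y_z\le2S+dSJ$. ∎

### 3.2. Blocks

Fix constants $\mu\ge\mathbb E\,Y_z$ and $0<\alpha\le1/2$, and put $m=\lfloor\alpha\log N\rfloor$. Let $b$ be the largest integer with $(\mu+1)(2b)^d\le m$, and let $t=\lfloor b^{1/4}\rfloor$. Thus $b=\Theta((\log N)^{1/d})$.

Cut each axis into intervals of length $b$, adding the remainder to the last interval. This divides the torus into $N_B=\Theta(N/\log N)$ *blocks*. A bin $z$ of a block $B$ is *inner* if $Q(z,t)\subset B$, and is a *wall bin* otherwise. The same terms apply to its sites. Put $B^+=\bigcup_{z\in B}Q(z,t)$. Apart from the inner bins of $B$, this region contains only wall bins.

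The *wall word* of a block consists of the first $t$ bits of each of its wall tapes. We pad all wall words to a common length
$$O(b^{d-1}t^2)=O(b^{d-1/2})=o(\log N).\tag{3}$$
The *window* of $B$ lists the shapes and wall words of the $3^d$ blocks around $B$, including $B$ itself. It also has $o(\log N)$ bits.

#### 3.2.1. Block algorithm

The input is a window $\omega$ and a string $x\in\{0,1\}^m$.

- Run the bin algorithm for all $z\in B$ in a fixed order.
- Take bits of wall tapes from $\omega$. When a bit of an inner tape is needed for the first time, take the next unused bit of $x$.
- *Abort* if some cost $Y_z$ is about to exceed $t$, or if a bit is needed after $x$ is exhausted.

A run of cost at most $t$ stays in $Q(z,t)$ and reads at most $t$ bits of any tape. The window therefore contains every wall bit that is requested.

**Lemma 4.** *For random wall words and a random $x$, the probability of an abort is $O((\log N)^{-K})$ for every fixed $K$.*

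*Proof.* Complete all tapes with fresh bits. Each newly read position receives an unused fair bit, so the tapes are independent and fair. Put $Y'_z=Y_z\mathbf 1\{Y_z\le t\}$. An abort requires $\max_{z\in B}Y_z>t$ or $\sum_{z\in B}Y'_z>m$. By Lemma 3, the first event has probability $O(b^dt^{-k})$ for every $k$.

The variable $Y'_z$ depends only on the tapes in $Q(z,t)$. Divide the bins of $B$ into classes by their coordinates modulo $2t+1$. In each class the $Y'_z$ are independent, lie in $[0,t]$ and have mean at most $\mu$. By Hoeffding's inequality, their average exceeds $\mu+1$ with probability at most
$$\exp\big(-2\lfloor b/(2t+1)\rfloor^d/t^2\big)\le e^{-cb}.$$
If this happens in none of the $(2t+1)^d$ classes, the sum is at most $(\mu+1)(2b)^d\le m$. ∎

A run that does not abort finds the family $\mathcal S$ of all simplices with a vertex in $B$. Lemma 1 gives it the following property.

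> (∗) The neighbours of a site in a bin $z\in B$ lie in $Q(z,t)$. In particular, an inner site has all its neighbours in $B$, and every vertex of $\mathcal S$ outside $B$ is a wall site.

#### 3.2.2. Data structure

To reach the entropy we must forget the positions of the inner sites. Name each wall site by its bin, relative to $B$, and its number within that bin. Then name the inner sites $1,2,\dots$ by repeating the following rule. Consider the pairs $(\sigma,F)$ in which $\sigma\in\mathcal S$ is fully named, $F$ is a facet of $\sigma$, and a second simplex of $\mathcal S$ on $F$ has an unnamed vertex. Take the lexicographically first pair and give that vertex the next number.

This rule names every inner site. To see this, complete the tapes generically. By Lemma 1, $\mathcal S$ is part of the Delaunay triangulation of the sites in $B^+$. A vertex of their convex hull lies on arbitrarily large empty balls, so it is outside $B$. By (∗), a simplex at this vertex has only wall sites and is fully named. Walk across facets from this simplex towards one with an unnamed vertex. Some step leads from a fully named $\sigma$ to a simplex with an unnamed vertex. By (∗) their common facet has its vertices in $B$, so $\sigma\in\mathcal S$ and the rule applies.

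We call the renamed family the *type* of the block. It depends only on the abstract family $\mathcal S$ and the names of its wall sites. The *outcome* $o(\omega,x)$ is the type if there is no abort, and the string $x$ itself otherwise.

For fixed $\omega$ and uniform $x$, all outcome probabilities are multiples of $2^{-m}$. Give an outcome one codeword of length $j$ for each term $2^{-j}$ in the terminating binary expansion of its probability. Kraft's inequality holds with equality, so the codewords can be chosen to form a complete prefix code. Reading fair bits until they form a codeword produces the outcome with its exact distribution. By the theorem of Knuth and Yao [12], the average number of bits read is at most the entropy of the outcome plus 2.

We build a table indexed by a window and an $m$-bit string. The entry gives the length of the codeword that begins the string, and points to a record for its outcome. The record lists the strings $x$ that yield this outcome, each with its tape prefixes and its numbering of the inner sites. For a type, the record also holds arrays of the sites and of their neighbours and simplices, indexed by name.

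There are $N^{o(1)}$ windows and at most $N^\alpha$ strings, and a run of the block algorithm takes time $(\log N)^{O(1)}$. Running all cases and sorting the outcomes builds the table in time and space $N^{\alpha+o(1)}$.

### 3.3. Vectorizable and Poissonian random lattices

#### 3.3.1. VRL and PRL algorithm

After building the table we carry out the following *trial*.

1. Draw all wall words.
2. For each block, form its window and read one codeword from a stream of fair bits. This takes one table lookup on a buffer holding the next $m$ bits. Only the codeword is consumed.
3. For the PRL, find the number $M$ of tape sites, using the records for blocks with a type and the tapes for aborted blocks. If $M>N$, start a new trial. Otherwise add $N-M$ sites in independent uniform bins. Each added site is numbered after the sites already in its bin and has fresh digits of its own.
4. Call a block $B$ *exceptional* if it aborted or if $B^+$ contains an added site, and *regular* otherwise. For each exceptional block, draw $x$ uniformly from the list for its outcome. This fixes prefixes of its inner tapes.
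5. Let $P'$ consist of all sites except the inner sites of regular blocks. Run the bin algorithm on $P'$ for every bin of every exceptional block, and store the results explicitly.

Tapes are extended by fresh bits when necessary. These extensions and the added sites are kept in balanced search trees, and uniform choices are made by rejection. Step 3 is a form of the two-stage multinomial sampler of Brown and Bromberg [16]. For the VRL we omit it and put $M=N$.

**Lemma 5.** *The types of the regular blocks and the simplices stored in step 5 describe $D(P)$ for a set $P$ with exactly the VRL or PRL distribution.*

*Proof.* Consider the experiment that draws all wall words, a uniform string $x_B$ for every block, and all remaining tape bits. Its tapes are independent and fair. Given the wall words, the outcomes are independent and have the distributions sampled in step 2. Given also the outcomes, the $x_B$ are independent and uniform on their lists. Steps 3–5 use the string of a regular block only through its outcome. The algorithm thus reveals part of this experiment with the correct conditional distributions.

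For the VRL the tape sites have the required distribution. For the PRL they are, given $M$, independent and uniform. Conditionally on $M\le N$, adding $N-M$ further sites therefore gives $N$ independent uniform sites.

The type of a regular block is correct for the final set by Lemma 1, since nothing was added in $B^+$. By (∗), its inner sites have no neighbours in other blocks. So $P'$ contains all neighbours of the sites in exceptional blocks, and step 5 is correct by Lemma 2. ∎

#### 3.3.2. Data structure

We keep the table, the wall words, the concatenated codewords and the data from steps 3–5. An inner site of a regular block is named by its block and its number in the type. Every other site is named by its bin and its number in the bin. A name has $O(\log N)$ bits.

To locate the codewords, group the blocks into runs of $\lceil\log N\rceil$. Store one full pointer per group and an offset of $O(\log\log N)$ bits per block. In the same way, with one flag per block, we index an array of pointers to the records of the exceptional blocks. This directory takes $O(N\log\log N/\log N)$ bits and is built in $O(N_B)$ time.

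A query computes the block from the name of the site. For an exceptional block it reads the explicit record. For a regular block it assembles the window, fetches the $m$ bits that start at the codeword, and consults the table. It then converts relative names to absolute ones. Each case takes constant time.

The coordinates also remain available. To reveal them in a regular block, draw $x$ from its list once, keep it, and extend the tapes by fresh bits. The proof of Lemma 5 shows that the coordinates and the lattice then have the correct joint distribution. This optional operation spends additional bits and memory.

#### 3.3.3. Speed and memory

The Poisson tail bound gives $\Pr(M>N)\le e^{-cN^{1/3}}$. Repeating trials, or conditioning on success, therefore multiplies our bounds on average costs by at most $1+O(e^{-cN^{1/3}})$. It suffices to analyse one trial.

On average $O(N^{2/3})$ sites are added, and each affects at most $3^d$ blocks. By Lemma 4, the number $N_E$ of exceptional blocks satisfies
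$$\mathbb E\,N_E=O(N/(\log N)^K)\quad\text{for every fixed }K.\tag{4}$$

Put $\ell=\lceil(\log N)^2\rceil$, and let $\Gamma$ be the event that the following conditions hold.

- Every cube of $\ell^d$ bins contains a tape site in a wall bin.
- Every bin has $\tau_z\le\ell$ and at most $\ell$ added sites.
- If $M\le N$, every sign test on points of $\tilde P$ in any $Q(z,4dL)$ stops within $\ell$ digits.

A cube of $\ell^d$ bins contains at least $\ell$ wall bins, which are all empty with probability at most $e^{-\ell/2}$. A given bin receives more than $\ell$ added sites with probability at most $1/\ell!$. The third condition concerns $N^{O(1)}$ tests. Together with (1) and (2), this gives $\Pr(\Gamma^c)\le e^{-c\ell}$.

All wall sites belong to $P'$. On $\Gamma$, the value $r=\ell$ is therefore sufficient for $P'$ at every bin. An exceptional block then needs at most $(\log N)^C$ time, random bits and memory, where $C$ depends only on $d$. Here we average over the rejection sampling, which takes at most two rounds per choice on average.

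Off $\Gamma$, the cost of a trial is bounded by a polynomial in $N$, in $\max_z\tau_z$ and in the largest number of digits needed by the tests above. By (1) and (2), this bound has second moment $N^{O(1)}$. By Cauchy–Schwarz, $\Gamma^c$ contributes $o(1)$ to the average.

Steps 1 and 2, and the scans over the blocks in steps 3 and 4, take constant time per block. By (4), the rest of the trial costs $O(N/(\log N)^2)$ on average, in time, random bits and memory. Including the table and the directory,
$$T(N)=O(N/\log N).\tag{5}$$

It remains to bound the length of the codewords. Let $W$ be the list of all wall words and $\mathbf o$ the list of all outcomes. The outcomes are independent given $W$, so the average total length is at most $H(\mathbf o\mid W)+2N_B$.

**Lemma 6.** $H(\mathbf o\mid W)\le H_N+O(Nb^{-1/2})$.

*Proof.* For each isomorphism class fix a representative on $\{1,\dots,N\}$ and a rooted spanning tree of its neighbour graph. Suppose that $M\le N$, and identify $D(P)$ with its representative by some isomorphism. *Mark* the wall sites and all sites of exceptional blocks, and let $s$ be the number of marked sites. We write down the following self-delimiting description.

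1. The set of exceptional blocks and their strings $x$. This takes $N_B+mN_E$ bits.
2. The block of the root and the set of marked sites. This takes at most $s\log(eN/s)+O(\log N)$ bits.
3. For each marked site in an exceptional block, a flag and its name. This takes $O(\log N)$ bits per site.
4. For every other marked site, a flag, the position of its block relative to the block of its parent (if any), the position of its bin in the block, and its number in the bin. By (∗) there are at most $3^d$ relative positions, and the number in the bin is at most $t$. This takes $O(\log b)$ bits per site.

By (∗), an unmarked site lies in the same block as its parent. Descending the tree, we recover the block of every site and the name of every wall site. For a regular block this gives the abstract family $\mathcal S$ with its wall sites named, and hence the type. For an exceptional block the outcome follows from $W$ and $x$. So $W$, $G$ and the description determine $\mathbf o$.

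By (4) and the bound on $\Pr(\Gamma^c)$, the exceptional blocks contain $O(N/(\log N)^K)$ sites on average. A fraction $O(t/b)$ of the bins are wall bins, so $\mathbb E\,s=O(Nb^{-3/4})$. The function $s\log(eN/s)$ is concave and increasing on $[0,N]$. The description therefore has average length $O(Nb^{-3/4}\log b)=O(Nb^{-1/2})$.

Conditionally on $M\le N$, the class $G$ has entropy $H_N$ by Lemma 5. This proves the bound under that conditioning. Removing the conditioning adds at most $1+mN_B\Pr(M>N)=O(1)$. ∎

By (3), the wall words have $O(Nb^{-1/2})$ bits in all. Adding up, the average number of random bits and the average size of the stored structure are each at most
$$H_N+O\big(N/(\log N)^{1/(2d)}\big).\tag{6}$$
Both are also $O(N)$, since every codeword has at most $m$ bits.

## 4. Results

Lemma 5, Sec. 3.3.2 and Eqs. (5) and (6) prove the following theorem.

**Theorem 1.** *For every fixed $d\ge2$, the periodic PRL and VRL with $N$ sites can be generated exactly in average time $O(N/\log N)$, including all preprocessing. The average number of random bits and the average size of the output are at most $H_N+O(N/(\log N)^{1/(2d)})$ bits. From the output one obtains, in constant worst-case time, the number of sites of a block, the number of neighbours or simplices of a site, and the $j$th item of any of these lists.*

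The next theorem shows that this is optimal, even if only the unlabelled lattice is wanted.

**Theorem 2.** *For both ensembles, $H_N=\Theta(N)$. Every exact generator of $G$ uses at least $H_N$ random bits on average. Every binary encoding that determines $G$ has average length at least $H_N-O(\log N)$. Every generator whose output is within total variation distance $1/2$ of $G$ takes average time $\Omega(N/\log N)$.*

*Proof.* We construct an event $\mathcal A$ of probability $1-o(1)$ such that, for some $c>0$,
$$\Pr(G=g,\ \mathcal A)\le2^{-cN}\quad\text{for every class }g.\tag{7}$$
The idea is to find linearly many independent flips. In the plane these are the link flips used in [4].

*One flip.* Place one reference point in the interior of each bin of $R=Q(0,8d)$, as follows. Since $2^d\ge d+2$, we can choose a set $Z$ of $d+2$ points on the sphere $|x|=1/2$, in different bins, with any $d+1$ of them affinely independent. One of them, $p$, is taken in the bin $0$. Choose the other points one at a time outside the closed ball, avoiding the hyperplanes and spheres determined by earlier points. The in-sphere determinant of $Z$ is then the only determinant that vanishes.

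Choose two small cubes $U^+$ and $U^-$ near $p$, translates of each other, on opposite sides of the sphere. Choose small cubes around the other reference points. By continuity we can arrange that, as the points vary in these cubes, all nonzero determinants keep their signs, while the in-sphere determinant of $Z$ has opposite signs for $p\in U^+$ and $p\in U^-$.

Call a translate of $R$ *armed* if each of its bins contains exactly one site and these sites lie in the chosen cubes, with $U^+\cup U^-$ allowed for $p$. Suppose that $R$ is armed, and translate $p$ from one of its cubes to the other.

The value $r=1$ is sufficient for all bins of $Q(0,4d)$. In both positions the neighbours of $p$ lie in $Q(0,4d)$. By Lemma 2, applied with $p$ removed, the sites outside this cube keep their simplices. By Lemma 1, the simplices at sites inside it are determined by the signs of the determinants in $R$. Only one sign changes, so only subsets of $Z$ change their status.

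A subset $Z\setminus\{y\}$ is a Delaunay simplex exactly when $y$ is outside its circumball. These simplices therefore form the Delaunay triangulation of $Z$ and fill its convex hull. The move replaces them by the other $(d+1)$-subsets of $Z$.

*Many flips.* Place $\Theta(N)$ disjoint translates of $R$ on the torus. In either ensemble, each is armed with probability bounded away from zero. Moving one site changes the number of armed translates by at most 2. By the bounded differences inequality, at least $c'N$ are armed with probability $1-o(1)$, for some $c'>0$.

Let $\mathcal A$ be the event that this holds and that every cube of $\ell^d$ bins contains a site. Then $\Pr(\mathcal A)=1-o(1)$. Condition on everything except the signs $\xi_i$ that say which of $U^\pm$ is used in the $i$th armed translate. These signs are independent and fair, and $\mathcal A$ does not depend on them. On $\mathcal A$, Lemma 1 shows that the resulting lattices $D_\xi$ are almost surely triangulations of the torus. They are distinct as labelled lattices. They share the family $\mathcal C$ of simplices not contained in any of the sets $Z_i$.

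*Few are isomorphic.* The convex hulls of the $Z_i$ are disjoint small polytopes. Their complement in the torus is connected, and stays connected when the faces of dimension at most $d-2$ are removed. So any two simplices of $\mathcal C$ are joined by a chain in $\mathcal C$ whose consecutive members share a facet. No site is interior to one of these hulls, so every site is a vertex of $\mathcal C$.

Fix $\sigma_0\in\mathcal C$ and a representative of $g$. For each $\xi$ with $D_\xi$ in the class $g$, choose an isomorphism $\phi_\xi$ to the representative. Suppose that $\phi_\xi$ and $\phi_\eta$ agree on the vertices of $\sigma_0$. Then $\theta=\phi_\eta^{-1}\phi_\xi$ fixes these vertices. A facet lies in exactly two simplices, so if $\theta$ fixes a simplex of $\mathcal C$ pointwise, it does the same for every adjacent simplex of $\mathcal C$. Hence $\theta$ is the identity and $\xi=\eta$.

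At most $N^{d+1}$ sign vectors therefore give the class $g$. Its conditional probability is at most $N^{d+1}2^{-c'N}$, which proves (7).

*Consequences.* From (7),
$$H_N\ge\Pr(\mathcal A)\,H(G\mid\mathcal A)=\Omega(N).$$
The bit strings consumed by an exact generator form a prefix-free set and determine $G$, so their average length is at least $H_N$. Our generator uses $O(N)$ bits, and hence $H_N=\Theta(N)$.

An encoding of random length $\Lambda$ satisfies
$$H_N\le\mathbb E\,\Lambda+H(\Lambda)\le\mathbb E\,\Lambda+\log\big(e(\mathbb E\,\Lambda+1)\big),$$
which gives the bound on memory.

Finally, the runs of any generator that use at most $cN/2$ bits produce at most $2^{cN/2}$ classes. By (7), these classes have true probability $o(1)$. A generator within distance $1/2$ must therefore use more than $cN/2$ bits with probability at least $1/2-o(1)$. One instruction supplies only $O(\log N)$ bits, which gives the bound on time. ∎

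Table 1 collects the bounds.

**Table 1.** Average costs of generating a random lattice with $N$ sites.

| | Time | Random input | Output |
|---|---|---|---|
| Drawing the points and triangulating [4–7] | $\Theta(N)$ | $dN$ real numbers | $\Theta(N)$ words |
| Theorem 1 | $O(N/\log N)$ | $H_N+o(N)$ bits | $H_N+o(N)$ bits |
| Lower bounds, Theorem 2 | $\Omega(N/\log N)$ | $H_N$ bits | $H_N-O(\log N)$ bits |

A simulation can use the packed lattice without losing the gain in speed. Let every site carry a state of $a$ bits, with $a$ fixed. A *local rule* computes a new state from the old state, the multiset of the neighbours' states and $a$ fresh random bits, in time polynomial in the number of neighbours.

**Corollary 3.** *On the PRL and the VRL, with the states stored in packed form, a fixed local rule can be applied simultaneously at all sites in average time $O(N/\log N)$.*

*Proof.* Take $\alpha=1/(4a+2)$. A regular block has at most $m$ inner sites, since each uses at least one bit of $x$. It has $o(\log N)$ wall sites. Pack its inner states into one word and its wall states into another, in the order of their names.

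Suppose that all $3^d$ blocks around $B$ are regular. The new states in $B$ are then determined by its window, its codeword, its inner states, the wall states of these blocks and the random bits. These amount to at most
$$(2a+1)m+o(\log N)\le(1/2+o(1))\log N$$
bits. A second table, built in time $N^{1/2+o(1)}$, updates the block in constant time.

At most $3^dN_E$ blocks remain, and we update them site by site. On $\Gamma$ each takes time $(\log N)^{O(1)}$, and off $\Gamma$ the total is $N^{O(1)}$. Equation (4) and the bound on $\Pr(\Gamma^c)$ complete the proof. ∎

## 5. Conclusions

The optimal average time for generating a Poissonian or vectorizable random lattice on a word RAM is $\Theta(N/\log N)$, in every fixed dimension. One exact algorithm attains this time, and its use of random bits and memory is asymptotically equal to the entropy of the lattice. Local rules with finitely many states can be run on its output at the same speed.

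The results are asymptotic. The constants in our construction are very large, and we have not implemented it. The gain comes from drawing the lattice without drawing most of its points, so it does not extend to triangulating a given list of coordinates. We leave open whether sites can be moved in constant average time, as the dynamic algorithm of [4] does for the VRL, while the memory stays at $H_N+o(N)$ bits.
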